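\documentclass[11pt, reqno]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{hypothesis}[thm]{Hypothesis}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
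\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Cyc}{\mathfrak{C}_\ast}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\DCoh}{DCoh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}

\title{A short proof of non-abelian localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Halpern-Leistner's non-abelian localization theorem identifies the $K$-theory of highest weight cycles on a $\Theta$-stratified derived stack with that of the centers of the strata, and inverts the pushforward by means of an Euler class. We give a short proof of the theorem in its full generality. The main observation is that restricting a complex and pushing it forward again reproduces it up to an error of strictly smaller weight. Surjectivity of the pushforward then follows by summing a geometric series, and the Euler class comes from the adic filtration of a diagonal. The proof needs no baric structure on the ambient stack and no deformation space.
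\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathbb{C}^\ast$ act on a smooth projective variety $X$, with fixed locus $\iota : Z \hookrightarrow X$. After a suitable localization of the coefficient ring, equivariant $K$-theory has three properties \cite{AS,Th}:
\begin{enumerate}[label=(\Alph*)]
\item \label{I:A} the pushforward $\iota_\ast$ is surjective;
\item \label{I:B} the composite $\iota^\ast \iota_\ast$ is multiplication by the Euler class $e(\bN_{Z/X})$; and
\item \label{I:C} the Euler class is a unit.
\end{enumerate}
Together they show that $\iota_\ast$ is bijective and that $E = \iota_\ast(\iota^\ast E / e(\bN_{Z/X}))$ for every class $E$.

Non-abelian localization replaces $X/\mathbb{C}^\ast$ by a stack with a $\Theta$-stratification, and the fixed locus by the centers of the strata. For smooth quotient stacks the resulting index formula is due to Teleman and Woodward \cite{TW}, and it has a cohomological relative in the work of Jeffrey and Kirwan \cite{JK}. Halpern-Leistner proved a virtual version in the quasi-smooth setting in \cite{HL15}. In \cite{HL25} he proved a categorical version for derived stacks with perfect cotangent complex, in which categories of ``highest weight cycles'' take the place of localized $K$-theory. His theorem underlies the wall-crossing formulas of Karpov and Moreira \cite{KM}.

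The proof in \cite{HL25} is the only one we know at that level of generality. It starts from the baric structure on the ambient stack built in \cite[Prop.~1.7.2]{HL20}, and splits $K$-theory into a product over weights \cite[Lem.~2.19]{HL25}. To obtain the formula, it computes local cohomology of unbounded complexes by derived infinitesimal neighborhoods \cite[Lem.~2.9]{HL25}. It also shows that the derived deformation to the normal cone of the center in its stratum is again a $\Theta$-stratum \cite[Thm.~2.12]{HL25}.

We use none of these four steps. Instead we prove the analogues of \ref{I:A}, \ref{I:B} and \ref{I:C} directly. Write $\cZ \xrightarrow{\sigma} \cS \xrightarrow{i} \cX$ for a stratum and its center.
\begin{itemize}
\item The cones of $i_\ast i^! F \to F$ and $F \to \sigma_\ast \sigma^\ast F$ have smaller highest weight than $F$. Iterating and summing gives \ref{I:A} (Proposition~\ref{P:concentration}).
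\item Both $\sigma$ and $i$ are affine, so a single adic filtration computes both self-intersections. This gives \ref{I:B} (Proposition~\ref{P:functoriality}).
\item Up to an invertible complex, the Euler class is $1$ plus terms of negative weight. This gives \ref{I:C} (Lemma~\ref{L:euler}).
\end{itemize}

\begin{ex}
Let $\cX = \cS = \Spec(k[t])/\Gm$, with $t$ of weight $-1$, and let $\cZ = B\Gm$. Starting from $\cO_\cX$ and repeatedly taking the fiber of $F \to \sigma_\ast \sigma^\ast F$ produces the tower of ideals $(t^n)$. Its graded pieces give $[\cO_\cX] = \sigma_\ast(1 + q + q^2 + \cdots)$, where $q$ is the character of weight $-1$. Our proof of \ref{I:A} is this computation for an arbitrary complex.
\end{ex}

\subsection{Statement of the main result}

The following is in force throughout.

\begin{hypothesis}\label{H:main}
$\cX \xrightarrow{\rho} \cB \to \cR$ are quasi-separated morphisms of algebraic derived $1$-stacks, locally almost of finite presentation. The stack $\cR$ is noetherian. The stacks $\cX$ and $\cB$ are quasi-compact, and their inertia relative to $\cR$ is separated with affine fibers. Finally, $\cX \to \cR$ is locally of finite presentation, so that $\bL_{\cX/\cR}$ is perfect.
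\end{hypothesis}

We also write $\rho$ for the map to $\cB$ from any stack $\cU$ over $\cX$. A complex $F \in \QC(\cU)$ is a \emph{cycle} if $\rho_\ast(P \otimes F) \in \DCoh(\cB)$ for all $P \in \Perf(\cU)$. Cycles form a stable subcategory, closed under tensoring with perfect complexes. The categories $\Cyc(-/\cB)^{<\infty}$ of highest weight cycles and the modified pullback $\tot^\sharp$ are recalled in Definition~\ref{D:multiple}, and the Euler class is recalled in \eqref{E:euler}.

\begin{thm}[{\cite[Thm.~3.15]{HL25}}; Theorem~\ref{T:main} below]
Let $\cX = \cS_0 \cup \cdots \cup \cS_N$ be a $\Theta$-stratification relative to $\cB$, with centers $\tot_\alpha : \cZ_\alpha \to \cX$. Then $\tot_\ast$ and $\tot^\sharp$ preserve highest weight cycles and induce isomorphisms between $\bigoplus_\alpha K_0(\Cyc(\cZ_\alpha/\cB)^{<\infty})$ and $K_0(\Cyc(\cX/\cB)^{<\infty})$. Every class in the latter group satisfies
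\[
[E] = \sum_\alpha (\tot_\alpha)_\ast \left( \frac{[\tot_\alpha^\sharp E]}{e(\bN_{\cZ_\alpha/\cX})} \right).
\]
\end{thm}

There is no restriction on the characteristic, and neither $\cO_\cX$ nor $E$ need be homologically bounded. In \cite{HL25} it is also assumed that $\rho$ has finite cohomological dimension. We use this only for the index formula, Corollary~\ref{C:index}.

\subsection{Notation}

All functors are derived, and indexing is homological. Thus $F$ is \emph{bounded above} if $H_n(F) = 0$ for $n \gg 0$. A \emph{sheaf} is an object in the heart of the $t$-structure. On an algebraic derived stack this $t$-structure is left and right complete and compatible with filtered colimits, by smooth descent from the affine case. Pushforward along an affine morphism is conservative and $t$-exact, preserves colimits, and satisfies the base change and projection formulas. We write $E^\ast$ for the dual of a perfect complex, $\Sym^n$ for the derived symmetric power, and $\Sym^{\geq n} := \bigoplus_{m \geq n} \Sym^m$.

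\subsection{Note on sources}

The theorem and all the definitions entering it are Halpern-Leistner's, as are several of the intermediate statements. Lemmas~\ref{L:cotangent} and~\ref{L:baric} come from \cite[\S 1]{HL20}, and the results of \S\ref{S:supports} can also be extracted from the structure theory in \cite[\S 1.7]{HL20}. Propositions~\ref{P:center} and~\ref{P:stratum} are versions of \cite[Thm.~2.12, Prop.~2.11]{HL25} with different proofs. Lemmas~\ref{L:approx} and~\ref{L:telescope} adapt the vanishing argument and the Eilenberg swindle of \cite[Lem.~3.3, Lem.~2.18]{HL25}. We prove all of these statements here. The towers in Proposition~\ref{P:concentration} are the usual Adams towers of an adjunction.

We take four general results from the literature and state each where it is used. They are the algebraicity and tangent complex of mapping stacks, the derived adic filtration, the affineness of an attractor over its fixed locus, and the standard properties of derived symmetric powers.

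\section{Weights along a \texorpdfstring{$\Theta$}{Theta}-stratum}

\subsection{A review of \texorpdfstring{$\Theta$}{Theta}-stratifications}

Let $\Theta = \Spec(\bZ[t])/\Gm$, with $t$ of weight $-1$. The mapping stacks $\Filt(\cX) = \Map(\Theta,\cX)$ and $\Grad(\cX) = \Map(B\Gm,\cX)$, formed relative to $\cR$, are algebraic, quasi-separated and locally almost of finite presentation over $\cR$ (\cite[\S 5.1]{HLP}, \cite[Prop.~1.1.2]{HL14}). The projection $\Theta \to B\Gm$, the inclusion $\{0\}/\Gm \to \Theta$ and the point $1 \in \Theta$ induce
\[
\sigma : \Grad(\cX) \to \Filt(\cX), \qquad p : \Filt(\cX) \to \Grad(\cX), \qquad \ev_1 : \Filt(\cX) \to \cX,
\]
with $p \sigma \cong \id$. In \cite{HL25}, $\sigma$ and $p$ are called $\mathrm{sf}$ and $\mathrm{gr}$. Put $\tot := \ev_1 \circ \sigma$.

\begin{defn}[Relative $\Theta$-stratification]\label{D:stratum}
A \emph{$\Theta$-stratum relative to $\cB$} is an open and closed substack $\cS \subset \Filt(\cX)$ on which $\ev_1$ is a closed immersion, and at each point $f$ of which the homomorphism $\Gm \to \Aut_\cB(\rho(f(0)))$ is trivial. Its \emph{center} is $\cZ := \sigma^{-1}(\cS)$.

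A \emph{$\Theta$-stratification relative to $\cB$} consists of open substacks $\emptyset = \cX_{\leq -1} \subset \cX_{\leq 0} \subset \cdots \subset \cX_{\leq N} = \cX$ and, for each $\alpha$, such a stratum $i_\alpha : \cS_\alpha \to \cX_{\leq \alpha}$ with complement $\cX_{\leq \alpha-1}$. A semistable locus counts as a stratum of trivial filtrations.
\end{defn}

Until \S\ref{S:main} we fix a single stratum $i : \cS \to \cX$, with center $\sigma : \cZ \to \cS$. The monoid $\Theta$ acts on $\Filt(\cX)$ by precomposition. This action preserves $\cS$ because $\Theta$ is connected, so $p$ restricts to a retraction $p : \cS \to \cZ$. All three stacks are noetherian.

The action of $B\Gm$ on $\cZ$ splits each $G \in \QC(\cZ)$ into weight summands, $G = \bigoplus_w G^w$. The splitting is $t$-exact, and weights add under tensor products and symmetric powers. Let $\bL^+$ and $\bL^-$ be the parts of $\tot^\ast \bL_{\cX/\cR}$ of positive and of negative weight.

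\begin{lem}\label{L:cotangent}
The complex $\bL_{\cS/\cX}$ is perfect, $\sigma^\ast \bL_{\cS/\cX} \cong \bL^+[1]$, and $\bL_{\cZ/\cS} \cong \bL^-[1]$.
\end{lem}
\begin{proof}
Let $\bT = \bL_{\cX/\cR}^\ast$. By \cite[Prop.~5.1.10]{HLP}, the cotangent complex of $\Filt(\cX)$ at $f : \Theta_A \to \cX$ is the dual of the perfect $A$-module $R\Gamma(\Theta_A, f^\ast \bT)$, and similarly for $\Grad(\cX)$. At a split filtration this module is the weight $0$ part of $\bT \otimes \bZ[t]$. The tangent maps of $\cZ \to \cS \to \cX$ along $\cZ$ are therefore the inclusions $\bT^0 \to \bT^{\geq 0} \to \bT$. Now dualize.
\end{proof}

\subsection{The baric structure on the stratum}

Let $a : \Theta \times \cS \to \cS$ be the action. For $F \in \QC(\cS)$, the Rees correspondence \cite{Mo} turns $a^\ast F$ into a sequence
\[
\cdots \to \beta^{\geq w+1} F \to \beta^{\geq w} F \to \cdots
\]
whose colimit is $a^\ast F|_{\{1\} \times \cS} = F$. Here $\beta^{\geq w} F$ is the weight $w$ part of the graded $\cO_\cS[t]$-module $a^\ast F$. In particular $\beta^{\geq w}$ preserves colimits and connective objects. There are natural isomorphisms
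\begin{gather}
\sigma^\ast \beta^{\geq w} F \cong (\sigma^\ast F)^{\geq w}, \qquad \beta^{\geq w} p^\ast G \cong p^\ast (G^{\geq w}), \label{E:equivariance} \\
\cofib(\beta^{\geq w+1} F \to \beta^{\geq w} F) \cong p^\ast\big((\sigma^\ast F)^w\big). \label{E:graded}
\end{gather}
Indeed, $\sigma$ and $p$ are equivariant when $\Theta$ acts on $\cZ$ through $\Theta \to B\Gm$, and on $\cZ$ the same construction gives $G^{\geq w} = \bigoplus_{v \geq w} G^v$. This proves \eqref{E:equivariance}. The restriction of $a$ to $\{0\}/\Gm \times \cS$ is the composite of $\id \times p$, the action $B\Gm \times \cZ \to \cZ$, and $\sigma$. This proves \eqref{E:graded}.

Put $\beta^{<w} F := \cofib(\beta^{\geq w} F \to F)$. Let $\QC(\cS)^{<w}$ be the kernel of $\beta^{\geq w}$, let $\QC(\cS)^{\geq w}$ be the kernel of $\beta^{<w}$, and let $\QC(\cS)^w := \QC(\cS)^{\geq w} \cap \QC(\cS)^{<w+1}$. The \emph{highest weight} of $F$ is
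\[
\wt(F) := \sup\{ w \mid \beta^{\geq w} F \neq 0 \} \in \bZ \cup \{\pm\infty\}.
\]
We use the same notation on $\cZ$.

\begin{lem}\label{L:baric}
\begin{enumerate}[label=(\arabic*)]
\item $F \in \QC(\cS)^{\geq w}$ if and only if $\sigma^\ast F \in \QC(\cZ)^{\geq w}$. The category $\QC(\cS)^{<w}$ consists of the $F$ with $\wt(F) < w$, and it is the right orthogonal of $\QC(\cS)^{\geq w}$. The functor $\beta^{\geq w}$ is right adjoint to the inclusion of $\QC(\cS)^{\geq w}$.
\item $\sigma^\ast : \QC(\cS)^w \to \QC(\cZ)^w$ is an equivalence.
\item If $\wt(F), \wt(F') < \infty$, then $\wt(F) = \wt(\sigma^\ast F)$ and $\wt(F \otimes F') \leq \wt(F) + \wt(F')$. Every perfect complex $P$ has $\wt(P) < \infty$.
\item $\QC(\cS)^{<w}$ is closed under homological truncation.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{E:graded}, $\beta^{<w} F$ is the colimit of a sequence that starts at $0$ and has successive cofibers $p^\ast((\sigma^\ast F)^v)$ for $v = w-1, w-2, \ldots$. With \eqref{E:equivariance}, this gives the criterion for $F \in \QC(\cS)^{\geq w}$. It also shows that $\QC(\cS)^{<w}$ is generated by $p^\ast \QC(\cZ)^{<w}$ under colimits and extensions. So these categories increase with $w$, and $\beta^{\geq w} F \in \QC(\cS)^{\geq w}$ and $\beta^{<w} F \in \QC(\cS)^{<w}$ for all $F$. A map from $E \in \QC(\cS)^{\geq w}$ to $F \in \QC(\cS)^{<w}$ factors through $\beta^{\geq w} F = 0$ by naturality. This proves (1). By \eqref{E:graded}, $p^\ast$ is inverse to $\sigma^\ast$ in (2).

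The same sequence, taken with $w > \wt(F)$, gives the first two claims of (3). If $P$ is perfect, then $P^\ast \in \QC(\cS)^{\geq -m}$ for some $m$, because $\cZ$ is quasi-compact. For $E \in \QC(\cS)^{\geq m+1}$, the space $\Map(E,P) = \Map(E \otimes P^\ast, \cO_\cS)$ is then contractible by (1). Hence $\wt(P) \leq m$.

For (4), let $F \in \QC(\cS)^{<w}$ and $C = \beta^{\geq w} \tau_{\geq 0} F$. Since $C$ is connective,
\[
\Map(C,C) = \Map(C, \tau_{\geq 0} F) = \Map(C,F).
\]
The last space is contractible, so $C = 0$.
\end{proof}

\subsection{The adic filtration of a self-intersection}

We recall the derived adic filtration \cite[\S 3, Cor.~3.54]{Mao}. To a map $A \to B$ of simplicial commutative rings, surjective on $\pi_0$, it assigns a tower of $A$-modules $\cdots \to I^2 \to I^1 \to I^0 = A$ with
\[
\cofib(I^{n+1} \to I^n) \cong \Sym^n_B(\bL_{B/A}[-1]).
\]
The construction commutes with sifted colimits and with base change in $A$, so it applies to closed immersions of stacks. It extends the ordinary adic filtration on a polynomial ring modulo some of its variables. Consequently $I^n = \Sym_B^{\geq n}(M)$ for the augmentation $\Sym_B(M) \to B$, where $M$ is any connective module.

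\begin{lem}\label{L:tower}
Let $f : \cU \to \cV$ be an affine morphism of algebraic derived stacks. There is a tower $\cdots \to T_1 \to T_0 = f^\ast f_\ast$ of colimit-preserving endofunctors of $\QC(\cU)$ with
\[
\cofib(T_{n+1} \to T_n) \cong \Sym^n(\bL_{\cU/\cV}) \otimes (-),
\]
where for $n = 0$ the map $T_0 \to \id$ is the counit. Moreover:
\begin{enumerate}[label=(\arabic*)]
\item $T_n(\cO_\cU)$ is the colimit of a simplicial object with terms $\Sym^{\geq n}(J_k)$, where $J_0 = T_1(\cO_\cU)$ and $J_{k+1} = \Sym^{\geq 1}(J_k)$.
\item If $f$ has a retraction, then $T_n \cong T_n(\cO_\cU) \otimes (-)$.
\item If $f$ is a closed immersion, then $T_n$ takes connective complexes to $n$-connective ones.
\end{enumerate}
\end{lem}
\begin{proof}
The projections $q_1, q_2 : \cU \times_\cV \cU \to \cU$ are affine, so the diagonal is a closed immersion. Its cotangent complex is $\bL_{\cU/\cV}[1]$. Let $I^\bullet$ be its adic filtration, and set
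\[
T_n := q_{1\ast}(I^n \otimes q_2^\ast(-)).
\]
Base change identifies $T_0$ with $f^\ast f_\ast$, and restriction to the diagonal with the counit. The projection formula gives the cofibers.

The augmented algebra $q_{1\ast} \cO$ has augmentation ideal $J_0$. It is the colimit of its bar resolution by the free augmented algebras $\Sym(J_k)$, and applying $I^n$ gives (1). If $f$ has a retraction, then $q_1 \cong q_2$, which gives (2).

If $f$ is a closed immersion, then $q_1$ is a closed immersion with a section, so $J_0$ is $1$-connective. When $M$ is $1$-connective, $\Sym^m(M) \cong \Lambda^m(M[-1])[m]$ is $m$-connective \cite[Prop.~25.2.4.2]{SAG}. By (1), $q_{1\ast} I^n$ is $n$-connective. Hence so is $I^n$, which gives (3).
\end{proof}

To apply this to $\sigma$ we use a form of the Bia{\l}ynicki-Birula theorem. Let $W$ be a quasi-separated algebraic space, locally of finite presentation over an affine scheme, with a $\Gm$-action over that scheme. Let $W^0$ be the fixed locus, and let $W^+$ be the functor of equivariant maps $\bA^1 \to W$. Then \emph{evaluation at $0$ is an affine morphism $W^+ \to W^0$}. Over a field this is due to Drinfeld \cite[Thm.~1.4.2]{Dr}. In general it is \cite[Thm.~A]{Ri}, whose linearizability hypothesis holds by the relative Sumihiro theorem of \cite{AHR}. If $\cX$ has affine diagonal over $\cR$, we only need the elementary case in which $W$ is affine and $W^+$ is a closed subscheme of $W$.

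\begin{lem}\label{L:affine}
The morphism $\sigma : \cZ \to \cS$ is affine.
\end{lem}
\begin{proof}
Affineness can be checked on classical truncations, so we work with classical stacks. Let $f : \Theta_A \to \cX$ be an $A$-point of $\cS$. Since $p \sigma \cong \id$, the fiber of $\sigma$ over $f$ classifies isomorphisms $\sigma p(f) \cong f$ that restrict to the identity over $\{0\}/\Gm$.

Let $W \to \bA^1_A$ be the pullback of $\mathrm{Isom}_{\cX/\cR}(\sigma p(f), f) \to \Theta_A$. It is a quasi-separated algebraic space, locally of finite presentation over $A$, with a $\Gm$-action. The fiber classifies equivariant sections of $W \to \bA^1_A$ that send $0$ to $\id \in W^0(A)$. An equivariant map $\bA^1 \to W$ lies over a map $t \mapsto ct$, and it is a section exactly when $c = 1$. So the fiber is a closed subscheme of the affine scheme $W^+ \times_{W^0} \Spec(A)$.
\end{proof}

From now on $T_n$ denotes the tower of $\sigma$. Its cofibers are $\Sym^n(\bL^-[1]) \otimes (-)$.

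\begin{prop}\label{P:center}
For $G \in \QC(\cZ)$ one has $\wt(\sigma_\ast G) \leq \wt(G)$ and $\wt(T_n G) \leq \wt(G) - n$.
\end{prop}
\begin{proof}
The first inequality follows from Lemma~\ref{L:baric}(1) by adjunction. Hence $\beta^{\geq 0} \sigma_\ast$ maps $\QC(\cZ)^0$ to $\QC(\cS)^0$, and it is right adjoint to the equivalence of Lemma~\ref{L:baric}(2). The counit $\sigma^\ast \sigma_\ast \cO_\cZ \to \cO_\cZ$ is therefore an isomorphism in weights $\geq 0$. In other words, $J_0 = T_1(\cO_\cZ)$ has weights $\leq -1$. So does every $J_k$, and parts (1) and (2) of Lemma~\ref{L:tower} give the second inequality.
\end{proof}

Let $i^!$ be the right adjoint of $i_\ast : \QC(\cS) \to \QC(\cX)$.

\begin{prop}\label{P:stratum}
There is a sequence $i^! i_\ast = R_0 \to R_1 \to \cdots$ of exact endofunctors of $\QC(\cS)$ with
\[
\fib(R_n \to R_{n+1}) \cong \Sym^n(\bL_{\cS/\cX})^\ast \otimes (-),
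\]
where for $n = 0$ the map $\id \to R_0$ is the unit. For every $F$ one has $\wt(R_n F) \leq \wt(F) - n$.
\end{prop}
\begin{proof}
Let $T'_n$ be the tower of $i$ from Lemma~\ref{L:tower}, and let $R_n$ be the right adjoint of $T'_n$. Only the inequality needs proof. By adjunction it suffices to show that $T'_n E \in \QC(\cS)^{\geq w+n}$ for $E \in \QC(\cS)^{\geq w}$. Since $E = \colim_k \beta^{\geq w} \tau_{\geq -k} E$, we may assume after a shift that $E$ is connective.

Fix $v < w+n$. For $k \geq n$, the complex $\Sym^k(\bL^+[1]) \otimes \sigma^\ast E$ vanishes in weight $v$. Hence $(\sigma^\ast T'_m E)^v \cong (\sigma^\ast T'_n E)^v$ for all $m \geq n$. The left side is $m$-connective by Lemma~\ref{L:tower}(3), so the right side is zero. Now apply Lemma~\ref{L:baric}(1).
\end{proof}

\subsection{Highest weight complexes supported on the stratum}\label{S:supports}

Let $\QC_\cS(\cX)$ be the category of complexes that vanish on $\cX \setminus \cS$. Following \cite[Def.~2.7]{HL25}, the highest weight of $F \in \QC_\cS(\cX)$ is
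\[
\wt(F) := \sup_{d \in \bZ} \wt(i^! \tau_{\leq d} F).
\]
Our goal is to remove the truncations from this formula whenever $\wt(F) < \infty$.

Let $\cN^{<w}$ be the stable category of bounded above $F \in \QC_\cS(\cX)$ with $\wt(i^! F) < w$. Because $i_\ast i^! = R\underline{\mathrm{Hom}}(i_\ast \cO_\cS, -)$ and $i_\ast \cO_\cS$ is almost perfect, $i^!$ commutes with filtered colimits of uniformly bounded above complexes. So $\cN^{<w}$ is closed under such colimits. By Proposition~\ref{P:stratum}, it contains $i_\ast N$ for every sheaf $N \in \QC(\cS)^{<w}$.

\begin{lem}\label{L:bounded}
$\cN^{<w}$ is closed under homological truncation. Every sheaf in $\cN^{<w}$ is the union of a chain $0 = M_0 \subset M_1 \subset \cdots$ with $M_{k+1}/M_k \cong i_\ast N_k$ for sheaves $N_k \in \QC(\cS)^{<w}$.
\end{lem}
\begin{proof}
Let $F \in \cN^{<w}$, shifted so that $H_n(F) = 0$ for $n > 0$. Let $M = H_0(F)$, and let $M_k \subset M$ be the subsheaf killed by the $k$th power of the classical ideal of $\cS$. Since $\cX$ is noetherian, $M = \bigcup_k M_k$. The complex $F_k := \cofib(M_k \to F)$ has no homology in positive degrees, and $H_0(F_k) = M/M_k$. Put $N_k := H_0(i^! F_k)$. By adjunction, $i_\ast N_k$ is the subsheaf of $M/M_k$ killed by the ideal, namely $M_{k+1}/M_k$.

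If $F_k \in \cN^{<w}$, then $N_k \in \QC(\cS)^{<w}$ by Lemma~\ref{L:baric}(4), so $M_{k+1}/M_k$ and $F_{k+1}$ lie in $\cN^{<w}$. By induction this holds for all $k$. Hence $M$ has a chain of the required form and lies in $\cN^{<w}$. It follows that $\tau_{\leq -1} F \in \cN^{<w}$, and we may repeat the argument.
\end{proof}

\begin{prop}\label{P:nakayama}
\begin{enumerate}[label=(\arabic*)]
\item The complexes $F \in \QC_\cS(\cX)$ with $\wt(F) < w$ form a stable subcategory, which is closed under direct sums and contains $i_\ast \QC(\cS)^{<w}$.
\item If $F \in \QC_\cS(\cX)$ and $\wt(F) < \infty$, then $\wt(F) = \wt(i^! F)$.
\end{enumerate}
\end{prop}
\begin{proof}
By definition, $\wt(F) < w$ means that every $\tau_{\leq d} F$ lies in $\cN^{<w}$. By Lemma~\ref{L:bounded} and the formula $\tau_{\leq d} F = \colim_k \tau_{\geq -k} \tau_{\leq d} F$, we obtain
\begin{equation}\label{E:homology}
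\wt(F) < w \iff H_d(F) \in \cN^{<w} \text{ for all } d.
\end{equation}
The sheaves in $\cN^{<w}$ are closed under extensions and direct sums. They are also closed under kernels and cokernels, which are the homology sheaves of a cone. Together with Lemma~\ref{L:baric}(4), this proves (1).

For (2), note that $F = \lim_d \tau_{\leq d} F$ and that the right orthogonal $\QC(\cS)^{<w}$ is closed under limits. Hence $\wt(i^! F) \leq \wt(F)$. For the reverse inequality we may assume that $w := \wt(F)$ is an integer.

Let $\Phi : \QC(\cX) \to \QC(\cZ)^w$ be the right adjoint of $i_\ast p^\ast$. It preserves limits, and it is left $t$-exact because $i_\ast p^\ast$ is right $t$-exact. Parts (1) and (2) of Lemma~\ref{L:baric} give
\begin{equation}\label{E:phi}
\Phi(E) \cong (\sigma^\ast i^! E)^w \quad \text{whenever } \wt(i^! E) \leq w.
\end{equation}
For a sheaf $N \in \QC(\cS)^{<w+1}$ we have $\wt(R_1 N) < w$, so $\Phi(i_\ast N) \cong (\sigma^\ast N)^w$ is connective. By Lemma~\ref{L:bounded} and \eqref{E:phi}, $\Phi(M)$ is then connective for every sheaf $M \in \cN^{<w+1}$. By left $t$-exactness, $\Phi(M)$ is a sheaf.

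Thus $\Phi(\tau_{\leq d} F)$ lies in degrees $\leq d$, and the fiber $\Phi(H_d F)[d]$ of its map to $\Phi(\tau_{\leq d-1} F)$ lies in degree $d$. These complexes therefore form a Postnikov tower. Its limit is $\Phi(F)$, so left completeness gives
\[
H_d(\Phi F) \cong \Phi(H_d F).
\]
Suppose $\wt(i^! F) < w$. Then $\Phi F = 0$, so $\Phi(H_d F) = 0$ for all $d$. By \eqref{E:phi} and Lemma~\ref{L:baric}(3), every $H_d F$ lies in $\cN^{<w}$. By \eqref{E:homology}, this contradicts $\wt(F) = w$.
\end{proof}

\begin{ex}
The hypothesis $\wt(F) < \infty$ is needed in (2). Let $\cX = \Spec(\mathbb{Q}[u])/\Gm$, with $u$ of homological degree $2$ and weight $1$, and let $\cS = B\Gm$. Then $F = \mathbb{Q}[u^{\pm 1}]$ has $i^! F = 0$ and $\wt(F) = \infty$.
\end{ex}

\subsection{The Euler class}

Let $\Perf(\cZ)^\wedge_\beta$ be the category of $P \in \QC(\cZ)$ such that $\wt(P) < \infty$ and each $P^w$ is perfect. It is closed under tensor products, and under direct sums $\bigoplus_n P_n$ with $\wt(P_n) \to -\infty$. For the normal complex $\bN_{\cZ/\cX} = (\bL^+ \oplus \bL^-)^\ast$, the Euler class of \cite[\S 2.6]{HL25} is
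\begin{equation}\label{E:euler}
e(\bN_{\cZ/\cX}) := \big[ \det(\bL^+)[-\rank \bL^+] \big] \cdot \big[ \Sym((\bL^+)^\ast[1]) \big] \cdot \big[ \Sym(\bL^-[1]) \big].
\end{equation}

Here $\Sym^n$ is applied to a perfect complex that need not be connective. Recall that a functor of degree $\leq n$ from finite projective modules to a stable $\infty$-category extends uniquely to an $n$-excisive functor on perfect complexes \cite[Thm.~2.19]{BGMN}. This defines $\Sym^n$ as an endofunctor of perfect complexes, and it gives
\begin{equation}\label{E:duality}
\Sym^n(E[1]) \cong \Sym^n(E^\ast[1])^\ast[2n] \quad \text{for } E \text{ perfect}.
\end{equation}
Indeed, both sides are $n$-excisive in $E$, and both restrict to $\Lambda^n(E)[n]$ on finite projective modules. By uniqueness the isomorphism is compatible with base change, so it holds on stacks.

\begin{lem}\label{L:euler}
The class $e(\bN_{\cZ/\cX})$ is a unit in $K_0(\Perf(\cZ)^\wedge_\beta)$, and
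\[
e(\bN_{\cZ/\cX}) = \big[ \det(\bL^+)[\rank \bL^+] \big] \cdot \Big[ \bigoplus_{n \geq 0} \Sym^n(\bL^+[1])^\ast \Big] \cdot \big[ \Sym(\bL^-[1]) \big].
\]
\end{lem}
\begin{proof}
The complexes $P_n := \Sym^n(\bL^+[1])^\ast$ and $\Sym^n(\bL^-[1])$ are perfect of weights $\leq -n$, so all the sums below lie in $\Perf(\cZ)^\wedge_\beta$. By \eqref{E:duality}, $\Sym((\bL^+)^\ast[1]) \cong \bigoplus_n P_n[2n]$. For $V = \bigoplus_{0 \leq k < n} P_n[2k]$ we have
\[
V \oplus \bigoplus_n P_n[2n] \cong V[2] \oplus \bigoplus_n P_n.
\]
Hence $[\bigoplus_n P_n[2n]] = [\bigoplus_n P_n]$, and the formula follows.

The first factor is the class of an invertible complex. Each of the other two has the form $1 + [M]$ with $\wt(M) < 0$. The complex $U = \bigoplus_{n \geq 0} M^{\otimes n}[n]$ satisfies $U \cong \cO_\cZ \oplus (M \otimes U)[1]$, so $(1 + [M]) \cdot [U] = 1$.
\end{proof}

\section{The non-abelian localization theorem}

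\subsection{Highest weight cycles}

We continue to work with a single stratum.

\begin{defn}[Highest weight cycles]\label{D:cycles}
Let $\cC_\cZ$ and $\cC_\cS$ be the categories of cycles $F$ on $\cZ$ and on $\cS$ with $\wt(F) < \infty$. Let $\cC_\cX$ be the category of $F \in \QC_\cS(\cX)$ such that $\wt(F) < \infty$ and $i^! F$ is a cycle.
\end{defn}

All three categories are stable, the last by Proposition~\ref{P:nakayama}(1). Below, $\cC$ denotes any one of them.

\begin{lem}\label{L:approx}
\begin{enumerate}[label=(\arabic*)]
\item Let $F$ be a complex on $\cZ$ or $\cS$. Suppose that for every $w$ there is a map between $F$ and a cycle, in either direction, whose cone has highest weight $< w$. Then $F$ is a cycle.
\item If $F_0, F_1, \ldots \in \cC$ and $\wt(F_n) \to -\infty$, then $\bigoplus_n F_n \in \cC$.
\end{enumerate}
\end{lem}
\begin{proof}
For $E \in \QC(\cB)$, the derived fibers of $\rho^\ast E \in \QC(\cZ)$ have weight $0$, by Definition~\ref{D:stratum}. A bounded below complex on a noetherian stack vanishes if all its derived fibers do. So $\rho^\ast E \in \QC(\cZ)^0$ when $E$ is bounded below, and hence for all $E$ by taking colimits. By Lemma~\ref{L:baric}(1) and adjunction, $\rho_\ast$ kills $\QC(\cZ)^{<0}$ and $\QC(\cS)^{<0}$. By Lemma~\ref{L:baric}(3), for each perfect $P$ there is then a $w$ such that $\rho_\ast(P \otimes -)$ kills all complexes of highest weight $< w$. This proves (1).

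In (2), the highest weight of the tail $\bigoplus_{n \geq m} F_n$ is at most $\sup_{n \geq m} \wt(F_n)$. Apply (1) to the inclusions of the finite partial sums. For $\cC_\cX$, do this after applying $i^!$, using Proposition~\ref{P:nakayama}.
\end{proof}

In particular, $P \otimes G = \bigoplus_w P^w \otimes G$ lies in $\cC_\cZ$ for $P \in \Perf(\cZ)^\wedge_\beta$ and $G \in \cC_\cZ$. So $K_0(\cC_\cZ)$ is a module over $K_0(\Perf(\cZ)^\wedge_\beta)$.

\begin{lem}\label{L:telescope}
Let $F_0, F_1, \ldots \in \cC$ with $\wt(F_n) \to -\infty$. Suppose there are exact triangles $F_{n+1} \to F_n \to G_n$ for all $n$, or exact triangles $G_n \to F_n \to F_{n+1}$ for all $n$. Then $[F_0] = [\bigoplus_n G_n]$ in $K_0(\cC)$.
\end{lem}
\begin{proof}
By Lemma~\ref{L:approx}(2), the direct sum of the triangles is a triangle in $\cC$. It gives $[\bigoplus_{n \geq 0} F_n] = [\bigoplus_{n \geq 1} F_n] + [\bigoplus_{n \geq 0} G_n]$. Cancel $[\bigoplus_{n \geq 1} F_n]$.
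\end{proof}

Properties \ref{I:B} and \ref{I:A} each follow from two applications of this lemma.

\begin{prop}\label{P:functoriality}
The functors $\sigma_\ast$, $\sigma^\ast$, $i_\ast$ and $i^!$ restrict to functors $\cC_\cZ \rightleftarrows \cC_\cS \rightleftarrows \cC_\cX$. For $G \in \cC_\cZ$ and $F \in \cC_\cS$ one has, in $K_0(\cC_\cZ)$ and $K_0(\cC_\cS)$ respectively,
\begin{equation}\label{E:self}
[\sigma^\ast \sigma_\ast G] = \big[ \Sym(\bL^-[1]) \otimes G \big], \qquad [i^! i_\ast F] = \Big[ \bigoplus_{n \geq 0} \Sym^n(\bL_{\cS/\cX})^\ast \otimes F \Big].
\end{equation}
\end{prop}
\begin{proof}
For $m \geq n$, the cofiber of $T_m G \to T_n G$ is a finite extension of the cycles $\Sym^k(\bL^-[1]) \otimes G$. Moreover $\wt(T_m G) \leq \wt(G) - m$ by Proposition~\ref{P:center}. So $T_n G \in \cC_\cZ$ by Lemma~\ref{L:approx}(1), and Lemma~\ref{L:telescope} gives the first formula. In the same way, Proposition~\ref{P:stratum} shows that $R_n F \in \cC_\cS$ and gives the second.

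None of the four functors increases the highest weight, by Lemma~\ref{L:baric}(3) and Propositions~\ref{P:center} and~\ref{P:nakayama}. It remains to check the cycle conditions. For $i^!$ this is the definition. For $i_\ast$ it is the statement $R_0 F \in \cC_\cS$ just proved, and for $\sigma_\ast$ it follows from the projection formula.

For $\sigma^\ast$, put $A = \sigma_\ast \cO_\cZ$, so that $\wt(A) \leq 0$. The tower $T_n(\cO_\cZ)$ is finite in each weight and has perfect cofibers, so each $(\sigma^\ast A)^w$ is perfect. By \eqref{E:graded}, each $\beta^{\geq w} A$ is perfect. Applying Lemma~\ref{L:approx}(1) to the maps $(\beta^{\geq w} A) \otimes F \to A \otimes F$ shows that $A \otimes F$ is a cycle. For $P \in \Perf(\cZ)$ we conclude that
\[
\rho_\ast(P \otimes \sigma^\ast F) \cong \rho_\ast(p^\ast P \otimes A \otimes F) \in \DCoh(\cB). \qedhere
\]
\end{proof}

\begin{prop}\label{P:concentration}
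The maps $i_\ast : K_0(\cC_\cS) \to K_0(\cC_\cX)$ and $\sigma_\ast : K_0(\cC_\cZ) \to K_0(\cC_\cS)$ are surjective.
\end{prop}
\begin{proof}
Given $F_0 \in \cC_\cX$, define $F_{n+1} := \cofib(i_\ast i^! F_n \to F_n)$. These objects lie in $\cC_\cX$ by Proposition~\ref{P:functoriality}. The composite $i^! F_n \to i^! i_\ast i^! F_n \to i^! F_n$ of the unit and counit is the identity, so
\[
i^! F_{n+1} \cong R_1(i^! F_n)[1].
\]
Propositions~\ref{P:stratum} and~\ref{P:nakayama}(2) give $\wt(F_{n+1}) \leq \wt(F_n) - 1$. By Lemmas~\ref{L:approx}(2) and~\ref{L:telescope}, $\bigoplus_n i^! F_n \in \cC_\cS$ and $[F_0] = i_\ast [\bigoplus_n i^! F_n]$.

Given $F_0 \in \cC_\cS$, define instead $F_{n+1} := \fib(F_n \to \sigma_\ast \sigma^\ast F_n) \in \cC_\cS$. The same reasoning gives
\[
\sigma^\ast F_{n+1} \cong T_1(\sigma^\ast F_n)[-1].
\]
So $\wt(F_{n+1}) \leq \wt(F_n) - 1$ by Proposition~\ref{P:center} and Lemma~\ref{L:baric}(3), and $[F_0] = \sigma_\ast [\bigoplus_n \sigma^\ast F_n]$.
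\end{proof}

\begin{rem}
The second tower can be formed for any $F_0 \in \QC(\cS)$ with $\wt(F_0) < \infty$. If $\sigma^\ast F_0$ is a cycle, then so are all $\sigma^\ast F_n$ and $\sigma_\ast \sigma^\ast F_n$, and hence so is $F_0$ by Lemma~\ref{L:approx}(1). The cycle condition can therefore be tested on the center, as it is in the introduction of \cite{HL25}.
\end{rem}

\subsection{The localization theorem}\label{S:main}

Now let $\cX = \cS_0 \cup \cdots \cup \cS_N$ be a $\Theta$-stratification relative to $\cB$. A subscript $\alpha$ refers to the stratum $\cS_\alpha$ of $\cX_{\leq \alpha}$. Write $j_\alpha : \cX_{\leq \alpha} \to \cX$ for the open immersion, so that $\tot_\alpha = j_\alpha i_\alpha \sigma_\alpha$. Let
\[
\Gamma_\alpha := R\Gamma_{\cS_\alpha} \circ j_\alpha^\ast : \QC(\cX) \to \QC_{\cS_\alpha}(\cX_{\leq \alpha})
\]
be local cohomology along $\cS_\alpha$. Since $i_\alpha^!$ kills pushforwards from $\cX_{\leq \alpha - 1}$, we have $i_\alpha^! \Gamma_\alpha \cong i_\alpha^! j_\alpha^\ast$.

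\begin{defn}[{\cite[Def.~3.11, Def.~3.12]{HL25}}]\label{D:multiple}
Put $\Cyc(\cZ_\alpha/\cB)^{<\infty} := \cC_{\cZ_\alpha}$. A complex $E \in \QC(\cX)$ lies in $\Cyc(\cX/\cB)^{<\infty}$ if, for every $\alpha$, one has $\wt(\Gamma_\alpha E) < \infty$ and $i_\alpha^! j_\alpha^\ast E$ is a cycle.\footnote{The formula for the highest weight in \cite[Def.~3.12]{HL25} omits the index on $\ev_1^!$. We read it as it is used in that paper: the local cohomology along $\cS_\alpha$ is $!$-restricted to the same stratum $\cS_\alpha$.} The \emph{sharp pullback} is
\[
\tot_\alpha^\sharp(E) := \det(\bL_\alpha^+) \otimes \sigma_\alpha^\ast i_\alpha^! j_\alpha^\ast(E)[\rank \bL_\alpha^+].
\]
We write $\tot_\ast = \bigoplus_\alpha (\tot_\alpha)_\ast$ and $\tot^\sharp = (\tot_\alpha^\sharp)_\alpha$.
\end{defn}

\subsubsection*{Statement of the theorem}

\begin{thm}\label{T:main}
Under Hypothesis~\ref{H:main}, the functors $\tot_\ast$ and $\tot^\sharp$ preserve highest weight cycles, and both induce isomorphisms
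\[
\bigoplus_\alpha K_0(\Cyc(\cZ_\alpha/\cB)^{<\infty}) \cong K_0(\Cyc(\cX/\cB)^{<\infty}).
\]
For every $E \in \Cyc(\cX/\cB)^{<\infty}$,
\begin{equation}\label{E:main}
[E] = \sum_\alpha (\tot_\alpha)_\ast \left( e(\bN_{\cZ_\alpha/\cX})^{-1} \cdot [\tot_\alpha^\sharp E] \right).
\end{equation}
\end{thm}

Applications mostly use the resulting formula for the index $\chi := [\rho_\ast(-)] \in K_0(\DCoh(\cB))$.

\begin{cor}[Index formula]\label{C:index}
Suppose also that $\rho$ is universally of finite cohomological dimension. Then every $E \in \Cyc(\cX/\cB)^{<\infty}$ is a cycle, and
\[
\chi(\cX, E) = \sum_\alpha \chi\left( \cZ_\alpha,\, e(\bN_{\cZ_\alpha/\cX})^{-1} \cdot [\tot_\alpha^\sharp E] \right).
\]
\end{cor}

\subsubsection*{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\cC_\alpha$ be the category $\cC_{\cX_{\leq \alpha}}$ of Definition~\ref{D:cycles} for the stratum $\cS_\alpha$. By definition, $E \in \Cyc(\cX/\cB)^{<\infty}$ if and only if $\Gamma_\alpha E \in \cC_\alpha$ for all $\alpha$.

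For $F \in \cC_\alpha$ we have $\Gamma_\alpha j_{\alpha\ast} F \cong F$, and $\Gamma_\gamma j_{\alpha\ast} F = 0$ for $\gamma \neq \alpha$. Indeed, $j_\gamma^\ast j_{\alpha\ast} F$ is zero if $\gamma < \alpha$, and it is pushed forward from the complement of $\cS_\gamma$ if $\gamma > \alpha$. On the other hand, every $E$ has a finite filtration with graded pieces
\[
\fib(j_{\alpha\ast} j_\alpha^\ast E \to j_{\alpha-1,\ast} j_{\alpha-1}^\ast E) \cong j_{\alpha\ast} \Gamma_\alpha E.
\]
So the functors $j_{\alpha\ast}$ and $\Gamma_\alpha$ induce inverse isomorphisms $\bigoplus_\alpha K_0(\cC_\alpha) \cong K_0(\Cyc(\cX/\cB)^{<\infty})$. This reduces the theorem to the corresponding statement for one closed stratum and the categories $\cC_\cZ$ and $\cC_\cX$.

In that case, $\tot_\ast = i_\ast \sigma_\ast$ and $\tot^\sharp$ preserve these categories by Proposition~\ref{P:functoriality}. Apply $\sigma^\ast$ to the second formula of \eqref{E:self} with $F = \sigma_\ast G$, and substitute the first. By Lemmas~\ref{L:cotangent} and~\ref{L:euler}, the result is
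\[
[\tot^\sharp \tot_\ast G] = e(\bN_{\cZ/\cX}) \cdot [G].
\]
The Euler class is a unit, so $e(\bN_{\cZ/\cX})^{-1} \cdot \tot^\sharp$ is a left inverse of $\tot_\ast$ on $K_0$. By Proposition~\ref{P:concentration}, $\tot_\ast$ is surjective. The left inverse is therefore a two-sided inverse, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:index}]
Once $E$ is known to be a cycle, we can apply $\rho_\ast$ to \eqref{E:main}. Pushforwards of cycles are cycles, so we may assume as above that $E \in \cC_\cX$ for one closed stratum. Let $P \in \Perf(\cX)$. The functor $\rho_\ast(P \otimes -)$ preserves limits, and the extra hypothesis implies that it preserves colimits \cite[Prop.~A.1.5]{HLP}. For some $w$ it kills $i_\ast \QC(\cS)^{<w}$, by the proof of Lemma~\ref{L:approx}. By Lemma~\ref{L:bounded} and \eqref{E:homology}, it then kills every $F \in \QC_\cS(\cX)$ with $\wt(F) < w$. Take the first tower of Proposition~\ref{P:concentration}, with $F_0 = E$. It exhibits $\rho_\ast(P \otimes E)$ as a finite extension of the objects $\rho_\ast(i^\ast P \otimes i^! F_n) \in \DCoh(\cB)$.
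\end{proof}

\begin{rem}
All the towers to which we applied Lemma~\ref{L:telescope} are towers of exact functors, and the triangle in its proof is natural. By Waldhausen's additivity theorem, the same proof gives Theorem~\ref{T:main} for the groups $K_m(\Cyc(-/\cB)^{<\infty})$ for every $m \geq 0$.
\end{rem}

\begin{thebibliography}{BGMN}

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{59} (2026), 125--198. arXiv:1912.06162.

\bibitem[AS]{AS} M.~F.~Atiyah and G.~B.~Segal, \emph{The index of elliptic operators: II}, Ann. of Math. (2) \textbf{87} (1968), 531--545.

\bibitem[BGMN]{BGMN} C.~Barwick, S.~Glasman, A.~Mathew and T.~Nikolaus, \emph{$K$-theory and polynomial functors}, arXiv:2102.00936.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{On algebraic spaces with an action of $\Gm$}, arXiv:1308.2604.

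\bibitem[HL14]{HL14} D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[HL15]{HL15} D.~Halpern-Leistner, \emph{Remarks on $\Theta$-stratifications and derived categories}, arXiv:1502.03083.

\bibitem[HL20]{HL20} D.~Halpern-Leistner, \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture}, arXiv:2010.01127.

\bibitem[HL25]{HL25} D.~Halpern-Leistner, \emph{A categorical perspective on non-abelian localization}, arXiv:2509.24009.

\bibitem[HLP]{HLP} D.~Halpern-Leistner and A.~Preygel, \emph{Mapping stacks and categorical notions of properness}, Compos. Math. \textbf{159} (2023), 530--589.

\bibitem[JK]{JK} L.~C.~Jeffrey and F.~C.~Kirwan, \emph{Localization for nonabelian group actions}, Topology \textbf{34} (1995), 291--327.

\bibitem[KM]{KM} I.~Karpov and M.~Moreira, \emph{Generalized $K$-theoretic invariants and wall-crossing via non-abelian localization}, arXiv:2512.22360.

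\bibitem[Lu]{SAG} J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem[Mao]{Mao} Z.~Mao, \emph{Revisiting derived crystalline cohomology}, arXiv:2107.02921.

\bibitem[Mo]{Mo} T.~Moulinos, \emph{The geometry of filtrations}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1486--1499.

\bibitem[Ri]{Ri} T.~Richarz, \emph{Spaces with $\Gm$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. \textbf{28} (2019), 251--289. arXiv:1611.01669.

\bibitem[TW]{TW} C.~Teleman and C.~T.~Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. (2) \textbf{170} (2009), 495--527.

\bibitem[Th]{Th} R.~W.~Thomason, \emph{Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992), 447--462.

\end{thebibliography}

\end{document}
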